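\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\DeclareMathOperator{\perf}{\mathsf{Perf}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\NS}{NS}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathsf D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sA}{\mathscr A}
\newcommand{\sE}{\mathscr E}
\newcommand{\sL}{\mathscr L}
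\newcommand{\sO}{\mathscr O}
\newcommand{\sV}{\mathscr V}
\newcommand{\spt}{\spec_\vartriangle}
\newcommand{\sps}{\spec^{\mathsf{sch}}}
\newcommand{\spfm}{\spec^{\mathsf{FM}}}
\newcommand{\kos}{/\!\!/}
\newcommand{\lp}{{}^\perp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\title{The Matsui spectrum is a complete derived invariant\\ of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matsui attached a ringed space $\operatorname{Spec}_\vartriangle\mathcal T$ to every triangulated category $\mathcal T$. Ito and Matsui showed that the Fourier--Mukai partners of an abelian variety $A$ lie in $\operatorname{Spec}_\vartriangle\operatorname{Perf}A$ as disjoint open subspaces, and they reduced the reconstruction of these partners to the problem of recognizing their union, the Fourier--Mukai locus. We solve this problem for all complex abelian varieties, using nothing but the ringed space.

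We prove that the largest open subspace of $\operatorname{Spec}_\vartriangle\operatorname{Perf}A$ that is a scheme locally of finite type is the disjoint union of the twisted Fourier--Mukai partners of $A$, with one component for each Lagrangian subvariety of $A\times\hat A$. The Fourier--Mukai locus consists of the components whose lattice of Hodge classes has the largest discriminant. It follows that a projective variety is derived equivalent to $A$ if and only if its Matsui spectrum is isomorphic to that of $A$. One ingredient, valid on every smooth projective variety, is that membership in a thick subcategory is preserved under specialization of the generator.
\end{abstract}

\tableofcontents

\section{Introduction}
The purpose of this paper is to prove the following reconstruction theorem. All varieties, ringed spaces and functors in its statement are over $\C$.

\begin{theorem}[Theorem \ref{thm:fm} and Corollary \ref{cor:complete}]\label{thm:intro}
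Let $A$ be an abelian variety.
\begin{enumerate}
\item The Fourier--Mukai locus of $\perf A$, and with it the set of all Fourier--Mukai partners of $A$, can be recovered from the abstract ringed space $\spt\perf A$.
\item For a projective variety $Y$, we have
\[
\spt\perf Y\cong\spt\perf A\quad\Longleftrightarrow\quad\perf Y\simeq\perf A .
\]
\end{enumerate}
\end{theorem}

Bondal and Orlov \cite{BO01} recover a variety with ample or anti-ample canonical bundle from its derived category by means of the Serre functor. On an abelian variety the Serre functor is a shift, and there are non-isomorphic Fourier--Mukai partners \cite{Muk81}. The derived equivalence class is therefore the most that a categorical invariant can determine. Here is the background to the theorem, for a smooth projective variety $X$.
\begin{itemize}
\item Balmer \cite{Bal05} recovers $X$ as the space of prime tensor ideals of $\perf X$. Matsui \cite{Mat21,Mat23} defines a larger ringed space, the \textbf{Matsui spectrum} $\spt\perf X$, without using the tensor product.
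\item Ito \cite{Ito23} defines the \textbf{Fourier--Mukai locus} $\spfm\perf X\subset\spt\perf X$. It is the union of the images of the Balmer spectra of smooth projective varieties $Y$ under all equivalences $\perf Y\simeq\perf X$.
\item Ito and Matsui \cite{IM24} prove that each of these copies of $Y$ is an open ringed subspace, and that for an abelian variety distinct copies are disjoint. They point out that all partners of an abelian variety can thus be reconstructed once the Fourier--Mukai locus is identified intrinsically.
\end{itemize}
For an elliptic curve the Fourier--Mukai locus is the whole spectrum \cite{HO22,Mat23}, which gives Theorem \ref{thm:intro} in dimension one. That computation rests on the classification of all objects of the derived category, which is not available in higher dimension. Ito conjectured that in general the Fourier--Mukai locus is the fixed locus of the Serre functor. This fails for certain K3 surfaces by Hirano--Ouchi \cite{HO24} and for certain abelian varieties by Matsukawa \cite{Mkw25}.

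We replace the fixed locus of the Serre functor by the \textbf{scheme locus} $\sps\perf X$, the largest open subspace of $\spt\perf X$ that is a scheme locally of finite type over $\C$. It depends only on the ringed space. Most of our work goes into computing it.

\begin{theorem}[Theorem \ref{thm:sch}]\label{thm:intro-sch}
For an abelian variety $A$, there is an isomorphism
\[
\sps\perf A\;\cong\;\bigsqcup_{\Lambda}\,(A\times\hat A)/\Lambda ,
\]
where $\Lambda$ runs over the Lagrangian abelian subvarieties of $A\times\hat A$. The varieties that occur are exactly the twisted Fourier--Mukai partners of $A$.
\end{theorem}

Nothing is assumed here about the dimension, properness or singularities of an open subscheme, nor about the quotient categories attached to its points.

It remains to tell the untwisted components from the twisted ones, although the structure sheaf of a component does not record its Brauer class. For an abelian variety $B$, let $\delta(B)$ be the absolute value of the discriminant of the intersection form on the lattice of integral Hodge classes of all degrees.

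\begin{theorem}[Proposition \ref{prop:disc} and Theorem \ref{thm:fm}]
Every connected component $B$ of $\sps\perf A$ satisfies $\delta(A)=m^2\delta(B)$ for an integer $m\ge1$. The Fourier--Mukai locus is the union of the components with $m=1$, that is, of those on which $\delta$ is maximal.
\end{theorem}

Let us outline the proof of Theorem \ref{thm:intro-sch}. A closed point $\cP$ of the scheme locus is a thick subcategory, and a priori it need not be the orthogonal of any perfect complex. We show that it is the orthogonal of an unbounded quasi-coherent complex of countable dimension, and that the complexes attached to two points of a common chart are orthogonal in a suitable sense. A specialization theorem for thick subcategories (Theorem \ref{thm:spec}) puts any two points of an $(A\times\hat A)$-orbit into a common chart. A Fourier transform on $A\times\hat A$ then forces the stabilizer of $\cP$ to contain a Lagrangian, and a second use of the same transform identifies $\cP$.

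Several related results are known. Twisted equivalences attached to Lagrangian subvarieties go back to Polishchuk \cite{Pol96}, and twisted partners of abelian varieties have been classified by Lane \cite{Lan24,Lan26} and Li \cite{Li25}. The new content of Theorem \ref{thm:intro-sch} is that the spectrum contains no other open subscheme of finite type. The closest earlier statement is due to Matsukawa \cite{Mkw25}, who uses the Matsui spectrum to show that a scheme of finite type derived equivalent to an open subset of an abelian variety is again an open subset of an abelian variety; compare Corollary \ref{cor:quot}.

\section{Preliminaries}
\begin{notation}
The ground field is $\C$ unless another one is named. Varieties are integral and separated, and functors between derived categories are derived. We write $\D(X)$ for the unbounded derived category of quasi-coherent sheaves and $\perf X$ for the subcategory of perfect complexes. We put $\Hom^*(M,N)=\bigoplus_i\Hom(M,N[i])$. The thick and the localizing subcategory generated by $E$ are denoted by $\langle E\rangle$ and $\Loc(E)$. For $M\in\D(X)$, we set
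\[
\lp M:=\{N\in\perf X\mid\Hom^*(N,M)=0\}.
\]
The \textbf{fibres} of a complex are its derived restrictions to closed points. If a variety $S$ is defined over a countable algebraically closed subfield $k\subset\C$, a closed point of $S$ is \textbf{$k$-generic} if it lies on no proper closed subvariety defined over $k$. A very general point is $k$-generic, and $\Aut(\C/k)$ permutes the $k$-generic points transitively.
\end{notation}

\begin{definition}[\cite{Mat21,Mat23}]
Let $\cT$ be an essentially small $\C$-linear triangulated category.
\begin{enumerate}
\item A thick subcategory $\cP\subsetneq\cT$ is \textbf{prime} if there is a smallest one among the thick subcategories that strictly contain it. The primes form a topological space $\spt\cT$, with a basis given by the sets
\[
U(E):=\{\cP\mid E\in\cP\},\qquad E\in\cT .
\]
The complement of $U(E)$ is denoted by $\supp E$.
\item The center $Z(\cT)$ is the ring of natural endomorphisms of the identity functor that commute with the shift. Let $Z(\cT)_{\mathrm{lred}}$ be its quotient by the ideal of elements that are nilpotent on each object. The structure sheaf of $\spt\cT$ is the sheaf associated with
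\[
U\longmapsto Z\Bigl(\cT\Big/\bigcap_{\cP\in U}\cP\Bigr)_{\mathrm{lred}} .
\]
\end{enumerate}
\end{definition}

Passing to idempotent completions changes neither primes nor centers \cite[\S2]{Mat23}. A thick subcategory that is maximal among those not containing a given object is prime. By Zorn's lemma, every thick subcategory is therefore an intersection of primes. In particular,
\begin{equation}\label{eq:rad}
F\in\langle E\oplus F'\rangle\quad\Longleftrightarrow\quad U(E)\cap\supp F\subset\supp F',
\end{equation}
and the presheaf above takes the value $Z(\cT_E)_{\mathrm{lred}}$ on $U(E)$, where $\cT_E:=\cT/\langle E\rangle$.

\begin{definition}
The \textbf{scheme locus} $\sps\cT$ is the union of the open subspaces of $\spt\cT$ that are, as ringed spaces over $\C$, schemes locally of finite type. By a \textbf{closed point} we always mean a closed point of this scheme.
\end{definition}

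\begin{theorem}[{\cite[Theorem 3.2]{IM24}}]\label{thm:IM}
Let $Y$ be a quasi-projective variety. The map $y\mapsto\{N\mid N_y=0\}$ underlies an open immersion $Y\hookrightarrow\spt\perf Y$ of ringed spaces over $\C$. Its image is the Balmer spectrum.
\end{theorem}

Thus $\spfm\perf X\subset\sps\perf X$ for every smooth projective variety $X$. We will study the quotients $\cT_E$ through Bousfield localization.

\begin{theorem}[\cite{Nee92b}]\label{thm:loc}
Let $X$ be a smooth projective variety over a field, let $\cT=\perf X$ and let $E\in\cT$. There is an exact endofunctor $L_E$ of $\D(X)$ with natural maps $N\to L_EN$, characterized by the conditions that the cone lies in $\Loc(E)$ and that $\Hom^*(E,L_EN)=0$. For $F,F'\in\cT$, we have
\[
\Hom_{\cT_E}(F,F')=\Hom(F,L_EF').
\]
In particular, $F\in\langle E\rangle$ if and only if $L_EF=0$.
\end{theorem}

Explicitly, $L_EN$ is the homotopy colimit of the sequence
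\begin{equation}\label{eq:tower}
N_0=N,\qquad N_{i+1}=\operatorname{Cone}\bigl(\RHom(E,N_i)\otimes E\to N_i\bigr).
\end{equation}
This construction commutes with extension of the ground field. Hence the relation $F\in\langle E\rangle$ holds after a field extension if and only if it holds before.

\begin{definition}
Let $S$ be a smooth variety. A complex $N\in\D(S)$ is \textbf{countable} if $H^*(V,N)$ has at most countable dimension over $\C$ for every affine open $V\subset S$.
\end{definition}

On an affine variety, a countable complex has a semi-free resolution with countably many generators. It follows that countable complexes are stable under cones, countable sums, tensor products and pullbacks. They are stable under pushforwards by the Mayer--Vietoris sequence. If $F$ is perfect, then so are all the terms of \eqref{eq:tower} for $N=F$, and hence $L_EF$ is countable. The first part of the next lemma is an instance of Amitsur's cardinality argument \cite{Ami56}.

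\begin{lemma}\label{lem:count}
Let $N$ be a countable complex on a smooth variety $S$.
\begin{enumerate}
\item If all fibres of $N$ vanish, then $N=0$.
\item Let $q\colon S\to S'$ be a morphism to a smooth variety, and let $C$ be a countable set of closed points of $S'$. If the fibres of $N$ vanish outside $q^{-1}(C)$, then $N\otimes q^*\sL\cong N$ for every line bundle $\sL$ on $S'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For part (i), we may assume that $S$ is affine, with coordinate ring generated by $x_1,\dots,x_r$. Suppose $N\neq0$. If $x_1-\lambda$ acted invertibly on $H^*(N)$ for all $\lambda\in\C$, then $H^*(N)$ would be a non-zero vector space over the field of rational functions in one variable. That field has uncountable dimension over $\C$. So the cone of some $x_1-\lambda_1$ on $N$ is non-zero, and it is again countable. Continuing in this way, we find a Koszul complex $K=K(x_1-\lambda_1,\dots,x_r-\lambda_r)$ with $N\otimes K\ne0$. Since $K$ is a finite iterated extension of shifts of the residue field of one closed point, the fibre of $N$ at that point is non-zero.

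For part (ii), let $Q$ be the cone of $\bigoplus_{c\in C}\RG_c(\sO_{S'})\to\sO_{S'}$, where $\RG_c$ denotes local cohomology. It is countable, and its fibres at the points of $C$ vanish. By part (i) we have $N\otimes q^*Q=0$, and so
\[
N\cong\bigoplus_{c\in C}N\otimes q^*\RG_c(\sO_{S'}).
\]
Finally, $\RG_c(\sO_{S'})\otimes\sL\cong\RG_c(\sO_{S'})$, because $\sL$ is trivial near $c$.
\end{proof}

\section{Closed points of the scheme locus}
In this section $X$ is any smooth projective variety, $\cT=\perf X$, and $T$ is an object with $\langle T\rangle=\cT$. We begin with the specialization theorem. It plays the role that the rigidity of semiorthogonal decompositions plays in \cite{KO15}, but the subcategory is not required to be admissible, or to be orthogonal to any non-zero perfect complex.

\begin{theorem}\label{thm:spec}
Let $S$ be a smooth variety, let $\sE\in\perf(S\times X)$ and let $F\in\perf X$. If $F\notin\langle\sE_{s_0}\rangle$ for one closed point $s_0\in S$, then $F\notin\langle\sE_s\rangle$ for very general $s\in S$.
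\end{theorem}
\begin{proof}
We may assume $\dim S>0$. Choose a countable algebraically closed field $k\subset\C$ over which $X$, $S$, $\sE$ and $F$ are defined. Suppose that $F\in\langle\sE_s\rangle$ for a $k$-generic point $s$. Since membership is insensitive to field extensions, the same relation holds at the generic point of the model $S_k$.

Take an irreducible curve in $S$ through $s$ and $s_0$, and complete its normalization at a point over $s_0$. With $R=\C[[z]]$ and $K=\C((z))$, this gives a morphism $\spec R\to S$. It sends the closed point to $s_0$, and the generic point to a point lying over the generic point of $S_k$. Writing subscripts for base change, we obtain
\begin{equation}\label{eq:member}
F_K\in\langle\sE_K\rangle\subset\perf X_K .
\end{equation}

Now put $M=L_{\sE_{s_0}}F$. By Theorem \ref{thm:loc} and the hypothesis, $\Hom^*(\sE_{s_0},M)=0$ and $\Hom(F,M)\neq0$. In $\D(X_R)$, form
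\[
M_j:=M\otimes_\C R/z^j,\qquad \widehat M:=\operatorname{holim}_jM_j .
\]
Each $M_j$ is an iterated extension of copies of the pushforward of $M$ from the closed fibre. Hence $\Hom^*(\sE_R,M_j)=0$ for all $j$, and so $\Hom^*(\sE_R,\widehat M)=0$. On the other hand,
\[
\Hom^*(F_R,M_j)=\Hom^*(F,M)\otimes_\C R/z^j ,
\]
with surjective transition maps. By the Milnor sequence, $\Hom(F_R,\widehat M)=\Hom(F,M)[[z]]$. This is a non-zero torsion-free $R$-module.

For a perfect complex $N$ on $X_R$, compactness gives $\Hom(N_K,\widehat M_K)=\Hom(N,\widehat M)\otimes_RK$. Therefore $\Hom^*(\sE_K,\widehat M_K)=0$, whereas $\Hom(F_K,\widehat M_K)\neq0$. This contradicts \eqref{eq:member}.
\end{proof}

Next we bring in the structure sheaf.

\begin{definition}
A \textbf{chart} is an open set $U(E)\subset\sps\cT$ for which there are $t_1,\dots,t_r\in Z(\cT_E)$ whose classes in the structure sheaf define a locally closed immersion $U(E)\hookrightarrow\mathbb A^r$.
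\end{definition}

The charts cover $\sps\cT$. Indeed, given a point, choose an affine neighbourhood and finitely many generators of its coordinate ring. On a sufficiently small basic neighbourhood of the point, these sections come from the presheaf.

We use Koszul objects as in \cite{BIK08}. For a central element $t$ and an object $N$ of a triangulated category, let $N\kos t$ be a cone of $t_N\colon N\to N$. Then $t^2$ vanishes on $N\kos t$. The objects on which $t$ is nilpotent form a thick subcategory, and so do those on which $t$ is invertible. If $t$ is nilpotent on $N$, the long exact sequences give
\begin{equation}\label{eq:nak}
\begin{aligned}
\Hom^*(N,N')\ne0&\ \Longrightarrow\ \Hom^*(N,N'\kos t)\neq0,\\
\Hom^*(N',N)\ne0&\ \Longrightarrow\ \Hom^*(N'\kos t,N)\neq0 .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:unit}
Let $t\in Z(\cT_E)$ and $\cP\in U(E)$. The germ of $t$ at $\cP$ is a unit if and only if $t$ acts invertibly on $\cT/\cP$, if and only if $T\kos t\in\cP$.
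\end{lemma}
\begin{proof}
If the germ is a unit, then on some neighbourhood of $\cP$ there is a central element $u$ such that $ut-1$ is nilpotent on every object. So $t$ acts invertibly on $\cT/\cP$, and this implies $T\kos t\in\cP$. Conversely, suppose $C:=T\kos t\in\cP$. In $\cT_{E\oplus C}$, the element $t$ is invertible on $T$, hence on every object. So it is a unit on the neighbourhood $U(E\oplus C)$ of $\cP$.
\end{proof}

\begin{lemma}\label{lem:koszul}
Let $\cP$ be a closed point of a chart $U(E)$. There is an object $F\in\cT$ with
\begin{equation}\label{eq:F}
U(E)\cap\supp F=\{\cP\}.
\end{equation}
For every such $F$ and every $N\in\cP$, we have $\Hom^*_{\cT_E}(F,N)=0=\Hom^*_{\cT_E}(N,F)$.
\end{lemma}
\begin{proof}
After subtracting constants, we may assume that the coordinates $t_1,\dots,t_r$ of the chart vanish at $\cP$. For $N\in\cT_E$, put $K(N):=N\kos t_1\kos\cdots\kos t_r$. It lies in $\langle N\rangle$, and every $t_i$ is nilpotent on it. At any other point $\cQ\in U(E)$, some $t_i$ is a unit. By Lemma \ref{lem:unit}, this $t_i$ is both nilpotent and invertible on $K(N)$ in $\cT/\cQ$, so $K(N)\in\cQ$.

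Take $F=K(T)$. To prove \eqref{eq:F}, we must show that $F\notin\cP$. As $\cP$ is prime, $\cT/\cP$ has a smallest non-zero thick subcategory. Pick a non-zero object $N_0$ in it. By Lemma \ref{lem:unit}, each $T\kos t_i$ is non-zero in $\cT/\cP$. Hence $N_0\in\langle T\kos t_i\rangle$, and $t_i$ is nilpotent on $N_0$. Since $\Hom^*_{\cT/\cP}(N_0,T)\neq0$, repeated use of \eqref{eq:nak} gives $\Hom^*_{\cT/\cP}(N_0,F)\neq0$. Thus $F\notin\cP$.

If $N\in\cP$, then $K(N)$ belongs to every prime in $U(E)$, so it is zero in $\cT_E$. Since the $t_i$ are nilpotent on $F$, the two vanishing statements follow from \eqref{eq:nak}. By \eqref{eq:rad}, any other object satisfying \eqref{eq:F} generates the same thick subcategory of $\cT_E$ as $F$.
\end{proof}

The following complexes are our substitutes for a skyscraper sheaf and its dual.

\begin{construction}\label{con:M}
Let $\cP$ be a closed point of $\sps\cT$. Choose a chart $U(E)\ni\cP$ and an object $F$ satisfying \eqref{eq:F}, and define the countable complexes
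\[
M_\cP:=L_EF,\qquad M'_\cP:=L_{E^\vee}(F^\vee).
\]
\end{construction}

\begin{prop}\label{prop:M}
For any choices in Construction \ref{con:M}, the following hold.
\begin{enumerate}
\item $\lp M_\cP=\cP$.
\item A perfect complex $N$ satisfies $\RG(X,M'_\cP\otimes N)=0$ if and only if $N\in\cP$.
\item If $\cP\neq\cQ$ are closed points and some chart contains both of them, then
\[
\RG(X,M'_\cP\otimes M_\cQ)=0 .
\]
\end{enumerate}
\end{prop}
\begin{proof}
By Theorem \ref{thm:loc} and Lemma \ref{lem:koszul}, the thick subcategory $\lp M_\cP$ contains $\cP$ and does not contain $F$. If $N\notin\cP$, then $F\in\langle E\oplus N\rangle$ by \eqref{eq:rad}. So $\cP$ is the only thick subcategory with these two properties, and part (i) follows.

For part (ii), the functor $\RG(M'_\cP\otimes-)$ commutes with direct sums and kills $E$, so it kills $\Loc(E)$. Likewise, $\RG(-\otimes L_EN)$ kills $\Loc(E^\vee)$. Therefore
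\[
\RG(M'_\cP\otimes N)\cong\RG(M'_\cP\otimes L_EN)\cong\RG(F^\vee\otimes L_EN).
\]
The cohomology of the last complex is $\Hom^*_{\cT_E}(F,N)$. It vanishes for $N\in\cP$ and not for $N=F$, and we conclude as in part (i).

For part (iii), write $M_\cQ=L_{E_1}F_1$. Let $U(E_2)$ be a chart containing $\cP$ and $\cQ$, and choose $F_2$ with $U(E_2)\cap\supp F_2=\{\cQ\}$. Put $L=L_{E_1\oplus E_2}$. Since $E_1\oplus E_2\in\cQ$, part (i) shows that $L_{E_j}F_j\cong LF_j$ for $j=1,2$. By \eqref{eq:rad}, we have $F_1\in\langle E_1\oplus E_2\oplus F_2\rangle$. Applying $L$, we get
\[
M_\cQ\in\langle L_{E_2}F_2\rangle\subset\Loc(E_2\oplus F_2).
\]
Both $E_2$ and $F_2$ belong to $\cP$. By part (ii), the functor $\RG(M'_\cP\otimes-)$ vanishes on this localizing subcategory.
\end{proof}

\section{Scheme locus of abelian varieties}
From now on, $A$ is an abelian variety of dimension $n\ge1$. We first recall the symplectic structure on $A\times\hat A$, following \cite{Pol96,Orl02,GLO01}.

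\begin{notation}
Let $\sL$ be the Poincar\'e bundle on $A\times\hat A$, and write $\sL_\alpha=\sL|_{A\times\{\alpha\}}$ and $\sL^a=\sL|_{\{a\}\times\hat A}$. Put $G:=A\times\hat A$. A closed point $g=(a,\alpha)$ of $G$ acts on $\D(A)$ by
\[
gN:=t_{a*}N\otimes\sL_\alpha ,
\]
where $t_a$ is the translation by $a$. This gives an action of the group $G(\C)$ on the ringed space $\spt\perf A$, which takes charts to charts.
\end{notation}

\begin{definition}
Let $\omega\colon G\to\hat G$ be the isomorphism $\omega(a,\alpha)=\sL_\alpha^{-1}\boxtimes\sL^a$. For an abelian subvariety $H\subset G$, put
\[
H^\perp:=\{g\in G\mid\omega(g)|_H\text{ is trivial}\}.
\]
This is an abelian subvariety of dimension $2n-\dim H$, and it consists of the $g$ for which $\omega(g)$ is pulled back from $G/H$. We call $\Lambda\subset G$ \textbf{Lagrangian} if $\Lambda^\perp=\Lambda$. We say that a Lagrangian $\Lambda$ is \textbf{split} if $G=\Lambda'\times\Lambda$ for some Lagrangian $\Lambda'$.
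\end{definition}

On the lattice $\Gamma_A:=H_1(G,\Z)=H_1(A,\Z)\oplus H^1(A,\Z)$, the map $\omega$ is given, up to sign, by the even unimodular symmetric form
\[
\langle(v,l),(v',l')\rangle=l(v')+l'(v);
\]
see \cite{GLO01} and \cite[Remark 2.2]{Orl02}. So $H\mapsto H^\perp$ corresponds to taking orthogonal complements. If $J$ is the complex structure on $H_1(A,\R)$, then the complex structure on $\Gamma_A\otimes\R$ is $J_A=J\oplus(-J^t)$, and it preserves the form. An isomorphism $B\times\hat B\to G$ of abelian varieties is \textbf{symplectic} if it induces an isometry $\Gamma_B\to\Gamma_A$. Thus a Lagrangian $\Lambda$ is split if and only if it is the image of $0\times\hat B$ under a symplectic isomorphism, and in that case $B\cong G/\Lambda$.

\begin{theorem}[{\cite[Theorem 2.10, Corollary 2.13, Proposition 2.18, \S4]{Orl02}, \cite{Pol96}}]\label{thm:orlov}
Let $B$ be an abelian variety. Every equivalence $\Phi\colon\perf B\to\perf A$ determines a symplectic isomorphism $f\colon B\times\hat B\to G$ such that $\Phi\circ g\cong f(g)\circ\Phi$ for all closed points $g$. Every symplectic isomorphism arises in this way.
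\end{theorem}

We now construct the open subschemes that will exhaust the scheme locus. For this we need a twisted form of Theorem \ref{thm:IM}.

\begin{lemma}\label{lem:twisted}
Let $Y$ be a smooth projective variety with a Brauer class $\beta$, and suppose that $\D^b(Y,\beta)\simeq\perf A$. Then $y\mapsto\{N\in\D^b(Y,\beta)\mid N_y=0\}$ underlies an open immersion $Y\hookrightarrow\spt\perf A$.
\end{lemma}
\begin{proof}
View $\cT=\D^b(Y,\beta)$ as the derived category of coherent modules over an Azumaya algebra, and let $T$ be a generator. Let $D\subset Y$ be an ample effective divisor, with $Y\setminus D=\spec R$. If $N$ is supported on $D$, then the map $N(-jD)\to N$ vanishes for large $j$, so $N$ is a summand of $N\otimes\sO_{jD}$. It follows that the objects supported on $D$ form the subcategory $\langle E\rangle$ with $E=T\otimes\sO_D$. Hence $\cT_E\simeq\perf\sA$ for an Azumaya $R$-algebra $\sA$.

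Each of the bimodules $\sA$ and $\sA\otimes_R\sA$ is a summand of a finite sum of copies of the other. So any $N\in\perf\sA$ generates the same thick subcategory as $\sA\otimes_RN$. By the Hopkins--Neeman theorem for $R$ \cite{Nee92a}, thick subcategories of $\perf\sA$ therefore correspond, via supports, to specialization closed subsets of $\spec R$. The map in the statement is thus a homeomorphism $\spec R\to U(E)$.

Evaluation at the module $\sA$ maps $Z(\perf\sA)$ to the center $R$ of $\sA$, and it is left inverse to the natural map $R\to Z(\perf\sA)$. An element of its kernel vanishes on a generator, so it is nilpotent on every object. As $R$ is reduced, we get $Z(\cT_E)_{\mathrm{lred}}=R$. These identifications are compatible with enlarging $D$, and the sets $Y\setminus D$ form a basis of $Y$.
\end{proof}

The twisted equivalences in the next proof are known \cite{Pol96,Lan24}. We recall their construction in order to keep track of the action of $G$.

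\begin{prop}\label{prop:lagr}
Let $\Lambda\subset G$ be Lagrangian. There are a non-zero object $\sV\in\perf A$, a Brauer class $\beta$ on $G/\Lambda$ and an equivalence $\D^b(G/\Lambda,\beta)\simeq\perf A$ with the following properties.
\begin{enumerate}
\item $g\sV\cong\sV$ for $g\in\Lambda$, and $\Hom^*(\sV,g\sV)=0$ for $g\notin\Lambda$.
\item The resulting open immersion $G/\Lambda\hookrightarrow\spt\perf A$ sends the closed point $g+\Lambda$ to $\lp(g\sV)$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix a polarization $\varphi\colon A\to\hat A$ with alternating form $e$. For $j\in\Z$, the graph $\Lambda_j$ of $j\varphi$ is a split Lagrangian. Let $V_j\subset H_1(A,\R)$ be the projection of the tangent space of $\Lambda\cap\Lambda_j$; it is a complex subspace. Since $\Lambda$ is isotropic, $(i-j)e(v,w)=0$ for $v\in V_i$ and $w\in V_j$. So the $V_j$ are mutually orthogonal for the positive definite Hermitian form of $\varphi$, and $\Lambda\cap\Lambda_j$ is finite for some $j$. By Theorem \ref{thm:orlov}, we may replace $A$ by $G/\Lambda_j$ and assume that $\Lambda\cap(0\times\hat A)$ is finite.

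Then $\Lambda$ is the image of $(l,\psi)\colon A\to A\times\hat A$ for an integer $l>0$ and a symmetric homomorphism $\psi$. By Mukai \cite[\S7]{Muk78}, there is a simple semihomogeneous bundle $\sV$ of slope $\psi/l\in\NS(A)\otimes\Q$, and $\{g\mid g\sV\cong\sV\}=\Lambda$. Non-isomorphic simple semihomogeneous bundles of equal slope are orthogonal \cite[Lemma 4.8]{Orl02}. This gives part (i).

The bundles $\sV\otimes\sL_\alpha$ define a morphism from $\hat A$ to the moduli space of simple sheaves on $A$. It factors through $\hat A/(\Lambda\cap\hat A)=G/\Lambda$. So there is a twisted family on $(G/\Lambda)\times A$ whose member over $g+\Lambda$ is $g\sV$. Its members are simple and pairwise orthogonal bundles, and both varieties have dimension $n$ and trivial canonical bundle. By \cite[Theorem 3.2.1]{Cal00}, the family defines an equivalence. It takes the skyscraper sheaf at $g+\Lambda$ to $g\sV$, so part (ii) follows from Lemma \ref{lem:twisted}.
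\end{proof}

Write $U_\Lambda\subset\sps\perf A$ for the image of this open immersion. Its closed points form one $G$-orbit, with stabilizer $\Lambda$. In particular, the sets $U_\Lambda$ are pairwise disjoint.

Our tool for showing that there is nothing else is the following transform. It is inverse to an equivalence used by Orlov \cite[Definition 2.6]{Orl02}, up to normalization, and it is a categorical analogue of the Fourier--Wigner transform.

\begin{construction}
Let $\mu$ be the automorphism $\mu(a,z)=(z,z-a)$ of $A\times A$, and let $p_{ij}$ be the projections of $A\times A\times\hat A$. By \cite{Muk81}, the functor
\[
\Theta\colon\D(A\times A)\to\D(G),\qquad\Theta(K):=p_{13*}\bigl(p_{12}^*\mu^*K\otimes p_{23}^*\sL\bigr)
\]
is an equivalence. For $M',M\in\D(A)$, put $W(M',M):=\Theta(M'\boxtimes M)$. If $M'$ and $M$ are both countable, or both perfect, then so is $W(M',M)$.
\end{construction}

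\begin{lemma}\label{lem:W}
Let $M',M\in\D(A)$.
\begin{enumerate}
\item The fibre of $W(M',M)$ at $g$ is $\RG(A,M'\otimes gM)$.
\item For $h=(b,\beta)\in G$ and $\bar h=(b,-\beta)$, we have $W(\bar hM',hM)\cong W(M',M)\otimes\omega(h)$.
\item For $\sV,N\in\perf A$, we have
\[
\RHom\bigl(W(\sV^\vee,\sV),W(N^\vee,M)\bigr)\cong\RHom(N,\sV)\otimes\RHom(\sV,M).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is base change. For part (ii), note that $\mu^*(\sL_\beta^{-1}\boxtimes\sL_\beta)\cong p_1^*\sL_\beta^{-1}$, so
\[
\mu^*(\bar hM'\boxtimes hM)\cong(\mathrm{id}\times t_b)_*\,\mu^*(M'\boxtimes M)\otimes p_1^*\sL_\beta^{-1}.
\]
The claim now follows from $(t_b\times\mathrm{id})^*\sL\cong\sL\otimes p_2^*\sL^b$ and the projection formula. Part (iii) follows from the full faithfulness of $\Theta$ and the K\"unneth formula.
\end{proof}

\begin{prop}\label{prop:stab}
The stabilizer $\Sigma\subset G(\C)$ of a closed point $\cP$ of $\sps\perf A$ contains a Lagrangian subvariety.
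\end{prop}
\begin{proof}
Choose $E$, $F$, $M=M_\cP$ and $M'=M'_\cP$ as in Construction \ref{con:M}. By \eqref{eq:F}, $\cP$ is the only prime that contains $E$ and does not contain $F$. Let $H$ be the largest abelian subvariety of $G$ contained in $\Sigma$.

\smallskip
\emph{Step 1: the fibres of $W(M',M)$ vanish outside $\Sigma$.}
Apply Theorem \ref{thm:spec} to the family $E\oplus(-h)E$, parametrized by $h\in G$, and to the point $h=0$. For very general $h$, we get $F\notin\langle E\oplus(-h)E\rangle$. So some prime contains $E$ and $(-h)E$ but not $F$, and this prime must be $\cP$. In other words, $h\cP\in U(E)$ for very general $h$.

Given $g\in G$, we can therefore choose $h$ such that both $h\cP$ and $(h+g)\cP$ lie in $U(E)$. Then the chart $(-h)U(E)$ contains $\cP$ and $g\cP$. The complex $gM$ is a possible choice of $M_{g\cP}$. If $g\notin\Sigma$, Proposition \ref{prop:M} (iii) gives $\RG(M'\otimes gM)=0$, which is the claim by Lemma \ref{lem:W} (i).

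\smallskip
\emph{Step 2: the group $\Sigma/H$ is countable.}
Let $k\subset\C$ be a countable algebraically closed field over which $A$, $E$ and $F$ are defined. An element $\sigma\in\Aut(\C/k)$ induces a semilinear exact autoequivalence of $\perf A$. It fixes $E$ and $F$ up to isomorphism, and hence it fixes $\cP$. Since $\sigma(gN)\cong\sigma(g)\sigma(N)$, the subgroup $\Sigma$ is stable under $\Aut(\C/k)$.

Let $g\in\Sigma$, and let $C\subset G$ be the smallest closed subvariety defined over $k$ that contains $g$. All $k$-generic points of $C$ lie in $\Sigma$. For large $j$, the map
\[
C^{2j}\to G,\qquad(c_1,\dots,c_{2j})\mapsto c_1-c_2+\dots-c_{2j}
\]
has as its image an abelian subvariety $H_C$ defined over $k$. A $k$-generic point of $C^{2j}$ maps to a $k$-generic point of $H_C$ that lies in $\Sigma$. So $\Sigma$ contains all $k$-generic points of $H_C$. Every point of $H_C$ is a difference of two such points, and therefore $H_C\subset H$. Choosing $c\in C(k)$, we find $g\in c+H$. Thus $\Sigma\subset G(k)+H$.

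\smallskip
\emph{Step 3: we have $H^\perp\subset H$.}
Let $h\in H^\perp$, so that $\omega(h)$ is pulled back from $G/H$. By Steps 1 and 2 and Lemma \ref{lem:count} (ii),
\[
W(M',M)\otimes\omega(h)\cong W(M',M).
\]
As $\Theta$ is an equivalence, Lemma \ref{lem:W} (ii) gives $\bar hM'\boxtimes hM\cong M'\boxtimes M$. Applying $p_{2*}(p_1^*F\otimes-)$, we obtain
\[
\RG(\bar hM'\otimes F)\otimes_\C hM\;\cong\;\RG(M'\otimes F)\otimes_\C M .
\]
The right-hand side is non-zero by Proposition \ref{prop:M}. So a non-empty sum of shifts of $hM$ is isomorphic to a non-empty sum of shifts of $M$. Since perfect complexes are compact, it follows that $\lp(hM)=\lp M$, that is, $h\cP=\cP$. Thus $H^\perp\subset\Sigma$, and $H^\perp\subset H$ by the maximality of $H$.

\smallskip
Finally, let $\Lambda$ be the sum of $H^\perp$ and the identity component of $H\cap(0\times\hat A)$. It is contained in $H$. To see that it is Lagrangian, let $\mathfrak h,\ell\subset\Gamma_A\otimes\Q$ be the subspaces corresponding to $H$ and $0\times\hat A$. Using $\ell^\perp=\ell$ and $\mathfrak h^\perp\subset\mathfrak h$, we compute
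\[
\bigl(\mathfrak h^\perp+(\mathfrak h\cap\ell)\bigr)^\perp=\mathfrak h\cap(\mathfrak h^\perp+\ell)=\mathfrak h^\perp+(\mathfrak h\cap\ell).\qedhere
\]
\end{proof}

We can now determine the scheme locus.

\begin{theorem}\label{thm:sch}
We have
\[
\sps\perf A=\bigsqcup_{\Lambda\text{ Lagrangian}}U_\Lambda,\qquad U_\Lambda\cong G/\Lambda .
\]
A smooth projective variety $Y$ is isomorphic to one of these components if and only if $\D^b(Y,\beta)\simeq\perf A$ for some Brauer class $\beta$.
\end{theorem}
\begin{proof}
The union of the $U_\Lambda$ is open in a scheme locally of finite type. So it suffices to show that it contains every closed point $\cP$. Put $M=M_\cP$. By Proposition \ref{prop:stab}, some Lagrangian $\Lambda$ fixes $\cP$. Let $\sV$ be as in Proposition \ref{prop:lagr}.

The countable complex $W(\sV^\vee,M)$ is non-zero. By Lemma \ref{lem:count} (i), one of its fibres $\RHom(\sV,gM)$ is non-zero. Replacing $\sV$ by $(-g)\sV$, we may assume
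\[
\RHom(\sV,M)\neq0 .
\]
After this replacement, Proposition \ref{prop:lagr} (i) still holds, and $\cQ:=\lp\sV$ is a closed point of $U_\Lambda$.

Let $N\in\cP$. For $g\in\Lambda$, we have $\lp(gM)=g\cP=\cP$, so the fibre $\RHom(N,gM)$ of $W(N^\vee,M)$ vanishes. For $g\notin\Lambda$, the fibre $\RHom(\sV,g\sV)$ of the perfect complex $W(\sV^\vee,\sV)$ vanishes. Hence all fibres of the countable complex
\[
W(\sV^\vee,\sV)^\vee\otimes W(N^\vee,M)
\]
vanish, and this complex is zero by Lemma \ref{lem:count} (i). Taking global sections and using Lemma \ref{lem:W} (iii), we get $\RHom(N,\sV)\otimes\RHom(\sV,M)=0$. Therefore $N\in\cQ$.

We have shown $\cP\subset\cQ$. So every open set containing $\cP$ contains $\cQ$, which means that $\cP$ lies in the closure of $\cQ$. But $\cQ$ is a closed point of $\sps\perf A$, and hence $\cP=\cQ\in U_\Lambda$.

Each component is a twisted partner by Proposition \ref{prop:lagr}. Conversely, a twisted partner is a connected proper open subscheme of $\sps\perf A$ by Lemma \ref{lem:twisted}, so it is a component.
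\end{proof}

The theorem has consequences that can be stated without reference to the spectrum.

\begin{corollary}\label{cor:quot}
Let $E\in\perf A$.
\begin{enumerate}
\item If the idempotent completion of $\perf A/\langle E\rangle$ is equivalent to $\perf Y$ for a quasi-projective variety $Y$, then $Y$ is an open subset of an abelian variety $G/\Lambda$ with $\Lambda$ Lagrangian. In particular, $\dim Y=n$.
\item The subcategory $\langle E\rangle$ is not maximal among proper thick subcategories.
\end{enumerate}
\end{corollary}
\begin{proof}
Put $\cT=\perf A$. The Matsui spectrum of $\cT_E$ is the open subspace $U(E)$. So part (i) follows from Theorems \ref{thm:IM} and \ref{thm:sch}.

For part (ii), suppose that $\langle E\rangle$ is maximal, so that $U(E)$ is a single point. Let $T$ be a generator and let $t\in Z(\cT_E)$. The ring $\End_{\cT_E}(T)$ has at most countable dimension. As in Lemma \ref{lem:count}, it follows that $T\kos(t-\lambda)\neq0$ for some $\lambda\in\C$. This object generates $\cT_E$, so $t-\lambda$ is nilpotent on every object. Hence $U(E)\cong\spec\C$ is an isolated point of the scheme locus, contrary to Theorem \ref{thm:sch}.
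\end{proof}

\section{Reconstruction of the Fourier--Mukai locus}
It remains to recognize, from the variety $G/\Lambda$, whether the Lagrangian $\Lambda$ is split. We do this with a discriminant. The model is the case of K3 surfaces, where twisting by a Brauer class replaces the transcendental lattice by a sublattice of finite index (see \cite{Cal00}).

\begin{definition}
For an abelian variety $B$, let
\[
\Hdg(B):=\bigoplus_p\bigl(H^{2p}(B,\Z)\cap H^{p,p}(B)\bigr).
\]
The \textbf{Hodge discriminant} of $B$ is $\delta(B):=\bigl|\det\bigl(\int_Be_i\cup e_j\bigr)\bigr|$, where $(e_i)$ is a basis of $\Hdg(B)$.
\end{definition}

The Hodge--Riemann relations show that $\delta(B)$ is a positive integer. It depends only on the variety $B$. The next proof uses the description of cohomology as a spinor module, as in \cite{GLO01}.

\begin{prop}\label{prop:disc}
Let $\Lambda\subset G$ be Lagrangian and put $B=G/\Lambda$. Then $\delta(A)=m^2\delta(B)$ for an integer $m\geq1$, and $m=1$ if and only if $\Lambda$ is split.
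\end{prop}
\begin{proof}
We first express $\delta(A)$ in terms of $(\Gamma_A,J_A)$. An element $(v,l)\in\Gamma_A$ acts on $H^*(A,\Z)=\bigwedge^*H^1(A,\Z)$ by the operator $\iota_v+l\wedge(-)$. This identifies the Clifford algebra of the quadratic form $(v,l)\mapsto l(v)$ with $\End_\Z H^*(A,\Z)$. The action determines two further structures.
\begin{itemize}
\item Let $\tau$ act on $H^i$ by $(-1)^{i(i-1)/2}$, and put $(u,u')=\int_A\tau(u)\cup u'$. All elements of $\Gamma_A$ are self-adjoint for this unimodular pairing. By Schur's lemma, it is the only such pairing up to sign.
\item Let $\theta_A$ be the derivation of $H^*(A,\R)$ that extends $-J^t$. It is the unique traceless operator with $[\theta_A,\gamma]=J_A\gamma$ for all $\gamma\in\Gamma_A\otimes\R$. It acts on $H^{p,q}$ by $\sqrt{-1}\,(q-p)$, so $\Hdg(A)=H^*(A,\Z)\cap\ker\theta_A$.
\end{itemize}
The discriminant of $(\ ,\ )$ on $\Hdg(A)$ is $\pm\delta(A)$. The same remarks apply to $B$.

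The sublattice $\lambda=H_1(\Lambda,\Z)\subset\Gamma_A$ satisfies $\lambda^\perp=\lambda$ and $\Gamma_A/\lambda=H_1(B,\Z)$. So the form identifies $\lambda$ with $H^1(B,\Z)$. As $\Gamma_A$ is even and unimodular, $\lambda$ has an isotropic complement. Choosing one, we get an isometry $\Gamma_A\cong\Gamma_B$. Under it, $J_A$ and $J_B$ agree on $\lambda\otimes\R$ and on the quotient by this subspace. The induced isomorphism $\End_\Z H^*(A,\Z)\cong\End_\Z H^*(B,\Z)$ is conjugation by an isomorphism of lattices
\begin{equation}\label{eq:spinor}
H^*(A,\Z)\cong H^*(B,\Z),
\end{equation}
which preserves the pairings up to sign.

By Poincar\'e reducibility, the projection $\Gamma_A\otimes\Q\to H_1(B,\Q)$ has a section $s$ that is complex linear for $J_A$. Replacing $s(v)$ by $s(v)-\frac12\langle s(v),s(-)\rangle$, we may assume that its image is isotropic. Then $s(v)=(v,-\iota_vb)$ for some $b\in H^2(B,\Q)$. Multiplication by $e^b$ is an isometry of $H^*(B,\Q)$, and conjugation by it sends $(v,l)$ to $(v,l-\iota_vb)$. This map carries $J_B$ to $J_A$. By uniqueness, \eqref{eq:spinor} carries $\theta_A$ to $e^b\theta_Be^{-b}$. Consequently $\Hdg(A)$ is isometric, up to sign, to
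\[
N:=e^{-b}H^*(B,\Z)\cap\bigl(\Hdg(B)\otimes\Q\bigr).
\]

Let $N_p$ be the group of degree $2p$ components of those elements of $N$ that vanish in lower degrees. Multiplication by $e^b$ does not change the lowest component of a class. Hence $\bigoplus_pN_p$ is a sublattice of $\Hdg(B)$, of some finite index $m$. A basis of $N$ adapted to the filtration by degree differs from a basis of $\bigoplus_pN_p$ by a unipotent matrix. So these two lattices have the same discriminant, and $\delta(A)=m^2\delta(B)$.

If $\Lambda$ is split, we can choose the complement so that $b=0$, and then $m=1$. Conversely, suppose $m=1$. Then $N$ contains an element $1+c+\cdots$, where $c$ is a rational class of type $(1,1)$ and the dots are terms of higher degree. By the definition of $N$, the class $b+c$ is integral. The section
\[
v\longmapsto\bigl(v,-\iota_v(b+c)\bigr)
\]
is thus integral and has isotropic image. It is complex linear for $J_A$, because $s$ is and $c$ has type $(1,1)$. It therefore defines a Lagrangian complement to $\Lambda$ in $G$.
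\end{proof}

\begin{theorem}\label{thm:fm}
The Fourier--Mukai locus $\spfm\perf A$ is the union of the $U_\Lambda$ with $\Lambda$ split. Equivalently, it is the union of those connected components of $\sps\perf A$ whose Hodge discriminant is maximal. This maximal value is $\delta(A)$.
\end{theorem}
\begin{proof}
Let $\Phi\colon\perf Y\to\perf A$ be an equivalence, with $Y$ smooth and projective. By Theorem \ref{thm:IM}, the image of the Balmer spectrum of $Y$ is a connected proper open subscheme of $\sps\perf A$. By Theorem \ref{thm:sch}, it equals some $U_\Lambda$, and $Y$ is an abelian variety. The closed points of the Balmer spectrum of $Y$ have stabilizer $0\times\hat Y$. So the symplectic isomorphism attached to $\Phi$ takes $0\times\hat Y$ to $\Lambda$, and $\Lambda$ is split.

Conversely, a split Lagrangian $\Lambda$ is the image of $0\times\hat Y$ under a symplectic isomorphism. By Theorem \ref{thm:orlov}, this isomorphism comes from an equivalence $\perf Y\to\perf A$. By the previous paragraph, the equivalence takes the Balmer spectrum of $Y$ onto $U_\Lambda$.

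The remaining assertions follow from Proposition \ref{prop:disc}, since $0\times\hat A$ is split.
\end{proof}

\begin{corollary}\label{cor:complete}
Let $Y$ be a projective variety. Then $\spt\perf Y$ and $\spt\perf A$ are isomorphic as ringed spaces over $\C$ if and only if $\perf Y\simeq\perf A$. Every such isomorphism identifies the two Fourier--Mukai loci.
\end{corollary}
\begin{proof}
An equivalence induces an isomorphism of spectra. Conversely, an isomorphism of spectra identifies the scheme loci. By Theorems \ref{thm:IM} and \ref{thm:sch}, it takes $Y$ onto a component $U_\Lambda$. In particular, $Y$ is an abelian variety. Theorem \ref{thm:fm} now applies to both $Y$ and $A$, and it describes the Fourier--Mukai locus in terms of the ringed space. So the isomorphism identifies the two Fourier--Mukai loci. Hence $\Lambda$ is split, and $Y\cong G/\Lambda$ is derived equivalent to $A$ by Theorem \ref{thm:orlov}.
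\end{proof}

The following example shows that the discriminant condition cannot be omitted.

\begin{example}
Let $A$ be an abelian surface whose N\'eron--Severi group is generated by a polarization $\varphi$ of type $(1,d)$. Then $\delta(A)=2d$. Each component of the scheme locus is isogenous to $A$. So it is a surface of the same kind, of some type $(1,d')$, and $d=m^2d'$.
\begin{enumerate}
\item If $d$ is square-free, then $m=1$ for every component, and $\spfm\perf A=\sps\perf A$.
\item Let $d=4$, and let $\Lambda$ be the image of $(2,\varphi)\colon A\to G$. Then $\Lambda$ is the quotient of $A$ by the $2$-torsion subgroup of $\ker\varphi\cong(\Z/4)^2$. This subgroup is maximal isotropic, so $\Lambda$ is principally polarized, and so is its dual $G/\Lambda$. Thus $\delta(G/\Lambda)=2<8$. The component $U_\Lambda$ is a smooth projective open subspace that does not meet the Fourier--Mukai locus.
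\end{enumerate}
\end{example}

Our argument has two limits. It needs the structure sheaf, which supplies the orthogonality in Lemma \ref{lem:koszul}, and from Proposition \ref{prop:stab} onwards it needs the group $A\times\hat A$. We do not know the answer to either part of the following question.

\begin{question}
Does the lattice of thick subcategories of $\perf A$ alone determine $\perf A$, up to automorphisms of $\C$, when $\dim A\ge2$? Is the ringed space $\spt\perf X$ a complete derived invariant for all smooth projective varieties $X$?
\end{question}

\end{document}
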